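\documentclass[12pt,a4paper,fleqn]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\hF}{\hat{\mathbf{F}}}
\newcommand{\hQ}{\hat{Q}}

\begin{document}

\begin{flushleft}
{\bfseries\sffamily\Large On the Virasoro fusion kernel at $c>25$ and $c<1$}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textsc{Abstract:}
We evaluate the Ponsot--Teschner integral for real $b$ with $b^2$ irrational. For almost every $c>25$ and generic momenta, the fusion kernel is a finite sum of products of convergent $q$-series with $|q|=1$. On an open set of momenta it is a sum of two products of balanced ${}_4\phi_3$ series, and this formula holds for every irrational $b^2$ once the terms are suitably ordered. For $c<1$ and generic momenta, we prove a conjecture of Ribault and Tsiares at the level of the shift equations. For any irrational $b^2$, there is no nonzero smooth even solution. For almost every $b^2$, we construct an even solution that is a distribution and is not integrable on any interval.

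\tableofcontents

\section{Introduction and main results}

\subsubsection*{Fusion kernels without integrals}

The fusion kernel expresses an $s$-channel Virasoro block as an integral of $t$-channel blocks, and so turns crossing symmetry into an equation for structure constants. We use the conventions of \cite{rt23}:
\begin{align}
c=1+6Q^2\ ,\quad Q=b+b^{-1}\ ,\quad \Delta=\tfrac{c-1}{24}-P^2\ ,\quad
\mathcal F^{s}_{P_s}=\int_{i\mathbb R}\frac{dP_t}{i}\,\F_{P_s,P_t}\,\mathcal F^{t}_{P_t}\ .
\label{fus}
\end{align}
A sign $\pm$ in the argument of a function denotes a product over both signs, and in a list it denotes two entries. For $c\notin(-\infty,1]$, the formula of Ponsot and Teschner \cite{pt} is
\begin{align}
\F_{P_s,P_t}&=\frac{\Gamma_b(Q\pm2P_s)}{2\Gamma_b(\pm2P_t)}\prod_{k=1}^4\frac{\Gamma_b(\frac Q2-a'_k\pm P_t)}{\Gamma_b(\frac Q2-a_k\pm P_s)}\ J(a;d)\ ,\label{PT}\\
J(a;d)&=\int\frac{du}{i}\,\varphi(u)\ ,\qquad \varphi(u)=\prod_{k=1}^4S_b(\tfrac Q2+u-a_k)\,S_b(d_k-u)\ ,\label{J}
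\end{align}
where $\Gamma_b$ and $S_b$ are the double Gamma and double sine functions, and
\begin{align}
a=(P_2\pm P_1,-P_4\pm P_3)\ ,\quad a'=(P_2\pm P_3,-P_4\pm P_1)\ ,\quad d=(P_2-P_4\pm P_t,\pm P_s)\ .
\label{ad}
\end{align}
Notice that $\sum a_k=\sum d_k$. The contour runs from $-i\infty$ to $i\infty$. For $m,n\geq0$, it has the poles $d_k+mb+nb^{-1}$ on its right and the poles $a_k-\frac Q2-mb-nb^{-1}$ on its left.

Ribault and Tsiares \cite{rt23} found a formula without integral at $c=25$, starting from the $c=1$ kernel of \cite{ilt}, and checked it numerically. Roussillon and Tsiares \cite{rot} then derived such formulas for all rational $b^2$, by the method of Garoufalidis and Kashaev \cite{gk}. For non-real $b^2$, van de Bult, Rains and Stokman \cite{brs} had already written the integral in terms of ${}_8\phi_7$ series.

This leaves out real irrational $b^2$, and hence almost every $c>25$. The first method needs commensurate periods, and the second needs $|q|\neq1$, where $q=e^{2\pi ib^2}$. The leading behaviour at large $P_t$ is due to Ruijsenaars \cite{rui03}. Roussillon \cite{rou24} conjectured a full series with recursively defined coefficients, following work of Nemkov on the modular kernel \cite{nem}, and tested it numerically. The recent article \cite{bgpt} describes the irrational case as not yet established.

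\subsubsection*{A Racah formula for $c>25$}

For real $b$, the poles of $\varphi$ lie on eight horizontal half-lines. Our main observation is that the highest and the lowest half-line contribute exactly zero to the integral. Between them, the integrand decays exponentially either to the left or to the right, so that the contour can be closed piece by piece.

Convergence depends on the exponent
\begin{align}
\ell(b)=\limsup_{m\to\infty}\frac{-\log|1-q^m|}{mb}\ \in[0,\infty]\ .
\end{align}
It vanishes unless $b^2$ is a Liouville number, and so for almost every $b$. We write $q^{\frac12}=e^{i\pi b^2}$ and $(z;q)_m=\prod_{k=0}^{m-1}(1-zq^k)$.

\medskip\noindent\textbf{Result 1.} \textit{Let $b>0$ with $b^2\notin\mathbb Q$ and $\ell(b)=0$. For all momenta outside finitely many real hyperplanes, $J$ is the finite sum \eqref{main} of products of absolutely convergent series. If $\Im P_s\neq0$ and $\Im P_t>\sum_{j\neq t}|\Im P_j|$, this gives $\F_{P_s,P_t}=\frac12(\F^+_{P_s,P_t}+\F^+_{-P_s,P_t})$, with}
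\begin{align}
\boxed{\begin{aligned}
\F^+_{P_s,P_t}={}&\frac{\Gamma_b(-2P_s)\Gamma_b(Q-2P_s)}{\Gamma_b(\pm2P_t)}\prod_{k=1}^4\frac{\Gamma_b(\frac Q2-a'_k\pm P_t)}{\Gamma_b(\frac Q2-P_s\pm a_k)}\\
&\times S_b(P_2-P_4-P_s\pm P_t)\ \Phi_b\,\Phi_{b^{-1}}\ ,\\
\Phi_b={}&\sum_{m=0}^\infty\frac{q^m\prod_{k=1}^4(-q^{\frac12}e^{2\pi ib(P_s-a_k)};q)_m}{(q;q)_m\,(qe^{4\pi ibP_s};q)_m\,(qe^{2\pi ib(P_s-P_2+P_4\pm P_t)};q)_m}\ .
\end{aligned}}
\label{racah}
\end{align}
\textit{For generic momenta in this region, the formula holds for every irrational $b^2$, provided $\Phi_b\Phi_{b^{-1}}$ is summed in the order \eqref{order}.}

\medskip
The series $\Phi_b$ is a balanced ${}_4\phi_3$ at argument $q$, i.e.\ a non-terminating version of the Racah sum for a quantum $6j$ symbol. We also find the value of $\ell(b)$ at which it stops converging. In Section \ref{sec:cases} we deduce an expansion of the form conjectured in \cite{rou24}, with explicit coefficients.

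\subsubsection*{The case $c<1$}

For $c<1$ we set $b=-i\beta$ with $\beta>0$, and $p_j=iP_j$, so that the integration line in \eqref{fus} is $p_t\in\mathbb R$. The physical kernel $\hF$ must be even in $p_t$ and obey two shift equations in $p_t$, with steps $\beta$ and $\beta^{-1}$. Ribault and Tsiares argued that it cannot be meromorphic. They conjectured that for irrational $b^2$ it is a distribution rather than a smooth function \cite{rt23}.

Let $\hQ=\beta+\beta^{-1}$ and $\Lambda=\beta\mathbb Z+\beta^{-1}\mathbb Z$. We assume
\begin{align}
\beta^2\notin\mathbb Q\ ,\qquad \pm p_2\pm p_3\ ,\ \pm p_1\pm p_4\ \notin\ \tfrac{\hQ}{2}+\Lambda\ .
\label{nd}
\end{align}

\noindent\textbf{Result 2.} \textit{Let $\hF$ be an even function of $p_t\in\mathbb R$ that obeys both shift equations almost everywhere. If, for some $x\in\mathbb R$, it is continuous near the four points $x$, $x+\beta$, $x+\beta^{-1}$, $x+\hQ$, then it vanishes almost everywhere.}

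\medskip\noindent\textbf{Result 3.} \textit{Let $p_1,\dots,p_4$ be real and $\Im p_s>0$. The functions $\hF^\pm$ of \eqref{hFpm} are holomorphic for $\Im p_t>0$ and obey both shift equations. If $\Im p_s>\ell(\beta)/\pi$, then}
\begin{align}
\boxed{\ \hF(p_t)=\tfrac12\left(\hF^+(p_t+i0)+\hF^+(-p_t+i0)\right)\ }
\label{dist}
\end{align}
\textit{exists as a distribution on $\mathbb R$, and is an even solution of both shift equations. Except for countably many of these values of $p_s$, the distribution $\hF$ is not an integrable function on any interval, and $\mathbb R$ is a natural boundary of $\hF^+$.}

\medskip
It is natural to take $p_s$ off the real line, where the $s$-channel block has a dense set of poles. Both results carry over to the modular kernel.

Result 2 is the first half of the conjecture for every irrational $\beta^2$, and it applies to any candidate kernel. Result 3 is the second half whenever $\ell(\beta)=0$. Two things are not proved here. We characterize the $c<1$ kernel by its shift equations and parity, and we do not prove the integral relation \eqref{fus} for $c<1$ blocks, which was tested numerically in \cite{rou24}. And we do not show that \eqref{dist} is a distribution when $\ell(\beta)\geq\pi\Im p_s$.

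\subsubsection*{Outlook}

\begin{enumerate}
\item \textit{Is the $c<1$ kernel a distribution when $\ell(\beta)$ is large?} Our $\hF^+$ is still holomorphic in a half-plane, so \eqref{dist} is at least a hyperfunction. The question is whether $\hF^+$ grows polynomially near the boundary.
\item \textit{How does \eqref{racah} degenerate at rational $b^2$?} The formulas of \cite{rt23,rot} also have two terms, labelled by the roots of a quadratic equation. It would be interesting to obtain these roots by resumming the resonant terms of $\Phi_b\Phi_{b^{-1}}$.
\end{enumerate}

\section{The integrand at real $b$}\label{sec:2}

In this section and the next, $b>0$ and $b^2\notin\mathbb Q$. The parameters $a_k,d_k\in\mathbb C$ are arbitrary, subject to $\sum a_k=\sum d_k$. We first estimate $\varphi$ in horizontal directions, and then show that its extreme poles do not contribute.

\subsection{The double sine function}

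\subsubsection*{Standard properties}

We have $S_b(x+b^{\pm1})=2\sin(\pi b^{\pm1}x)S_b(x)$, $S_b(x)S_b(Q-x)=1$ and $\overline{S_b(x)}=S_b(\bar x)$. The poles of $S_b$ are simple and lie at $-mb-nb^{-1}$ with $m,n\geq0$. The residue at $0$ is $\frac1{2\pi}$. Let $\kappa=\frac{b^2+b^{-2}}{12}$, and define $E$ by the case $\epsilon=+$ of
\begin{align}
S_b(\tfrac Q2+v)=\left[e^{-\frac{i\pi}2(v^2-\kappa)}E(\tfrac Q2+\epsilon v)\right]^{\epsilon}\ ,\qquad\epsilon=\pm\ .
\label{SE}
\end{align}
The case $\epsilon=-$ follows by reflection. Then $E(x+b^{\pm1})=(1-e^{2\pi ib^{\pm1}x})E(x)$. Moreover $E(x)\to1$ as $\Im x\to+\infty$, uniformly for $\Re x$ and $b$ in compact sets \cite{rui99,rui03}. In particular, $\varphi(u)=O(e^{-2\pi Q|\Im u|})$ in vertical strips.

\subsubsection*{Growth along horizontal lines}

The function $f(\theta,y)=\log|2\sin\pi(\theta+iby)|$ is $1$-periodic in $\theta$, has average $\pi b|y|$, and increases with $|y|$. We have
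\begin{align}
\log\left|\frac{S_b(x+Nb+iy)}{S_b(x+iy)}\right|=\sum_{k=0}^{N-1}f(bx+kb^2,y)\ .
\end{align}
As $x\to+\infty$, this implies
\begin{align}
\log|S_b(x+iy)|=\pi|y|x+o(x)
\label{growth}
\end{align}
in the following three senses, for any $0<\eta<Y$.
\begin{itemize}
\item[(a)] It holds uniformly for $\eta\leq|y|\leq Y$, because averages of continuous functions along an irrational rotation converge uniformly. Given $\varepsilon>0$, the error is even bounded by $\varepsilon x+\text{const}$ on a whole neighbourhood of $b$. To see this, choose $N$ such that all $N$-step averages are close to the mean. This is an open condition on $b$, and we can cut the sum into blocks of length $N$.
\item[(b)] It holds as an upper bound uniformly for $|y|\leq Y$. Indeed $f(\theta,y)\leq f(\theta,\eta)$ for $|y|\leq\eta$, and $\eta$ is arbitrary.
\item[(c)] For almost every $x_0$, it holds uniformly for $|y|\leq Y$ along the sequence $x=x_0+Nb$. The missing lower bound follows from $f(\theta,y)\geq f(\theta,0)$ and Birkhoff's ergodic theorem for $f(\theta,0)$.
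\end{itemize}
The arguments for (a) and (b) also give
\begin{align}
\log|(z;q)_m|=m\max(0,\log|z|)+o(m)\ .
\label{poch}
\end{align}
This holds locally uniformly for $|z|\neq1$, and as an upper bound it holds locally uniformly for all $z$.

\subsubsection*{Small denominators}

When $|mb-nb^{-1}|$ is small, it is comparable to both $|1-q^m|$ and $|1-\tilde q^n|$, where $\tilde q=e^{2\pi ib^{-2}}$. Therefore $\ell(b)=\ell(b^{-1})$, and we simply write $\ell$. Consider Euler's identity of formal series
\begin{align}
e_q(z):=\sum_{m\geq0}\frac{z^m}{(q;q)_m}=\exp\sum_{m\geq1}\frac{z^m}{m(1-q^m)}\ .
\end{align}
The last series has radius of convergence $e^{-b\ell}$, so the first has at least this radius. Conversely, we have $(q;q)_m=(1-q^m)(q;q)_{m-1}$ and the upper bound \eqref{poch}. We recover a result of Hardy and Littlewood \cite{hl},
\begin{align}
\limsup_{m\to\infty}\tfrac1m\log|(q;q)_m|^{-1}=b\ell\ .
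\label{HL}
\end{align}
If $\ell=0$, then $e_q$ and $e_{\tilde q}$ are holomorphic and nonzero in the unit disc, and
\begin{align}
E(x)=e_q(e^{2\pi ibx})\,e_{\tilde q}(e^{2\pi ix/b})\qquad(\Im x>0)\ .
\label{Efac}
\end{align}
Indeed, the ratio of the two sides has periods $b$ and $b^{-1}$, and tends to $1$ as $\Im x\to\infty$.

\subsection{The extreme half-lines of poles}

\subsubsection*{Heights and the decay rate}

We call the eight numbers $\Im a_k,\Im d_k$ the \textit{heights}, and define
\begin{align}
\rho(y)=\sum_k\big(|y-\Im a_k|-|y-\Im d_k|\big)=2\sum_k\big((\Im a_k-y)_+-(\Im d_k-y)_+\big)\ .
\label{rho}
\end{align}
This piecewise linear function vanishes above the highest height and below the lowest one. If $y$ is not a height, \eqref{growth} and reflection give
\begin{align}
\log|\varphi(x+iy)|=\pi\rho(y)x+o(|x|)\qquad(x\to\pm\infty)\ .
\end{align}
So $\varphi$ decays to the right where $\rho<0$, and to the left where $\rho>0$.

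\subsubsection*{A vanishing integral}

Suppose that $\Im d_1>y_0$, and that the other seven heights are less than $y_0$. Then $\rho(y_0)<0$. Let $\mathcal C$ run from $+\infty+iy_0$ to $x_0+iy_0$ and then to $x_0+i\infty$, where $x_0<\Re d_1$. We claim that
\begin{align}
\boxed{\ \int_{\mathcal C}du\ \varphi(u)=0\ }\ .
\label{vanish}
\end{align}

Assume first that $\ell=0$. By \eqref{SE} and $\sum a_k=\sum d_k$,
\begin{align}
\varphi(u)=\text{const}\times e^{2\pi iQu}\,\psi(u)\,\frac{\prod_kE(\frac Q2+u-a_k)}{\prod_{k\neq1}E(Q+u-d_k)}\ ,\qquad\psi(u)=\frac1{E(Q+u-d_1)}\ .
\label{phiE}
\end{align}
By \eqref{Efac}, the ratio of $E$ functions is a power series in $e^{2\pi ibu}$ and $e^{2\pi iu/b}$, which converges absolutely and uniformly on $\mathcal C$. The function $\psi$ tends to $1$ on the vertical part of $\mathcal C$. On the horizontal part it decays exponentially, by \eqref{SE} and \eqref{growth}. We may therefore integrate term by term, and it is enough to show that
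\begin{align}
I(\lambda)=\int_{\mathcal C}du\ e^{2\pi i\lambda(u-d_1)}\psi(u)\qquad(\lambda>0)
\end{align}
vanishes at $\lambda=mb+nb^{-1}$ for all $m,n\geq1$.

We have $\psi(u-b)=(1-e^{2\pi ib(u-d_1)})\psi(u)$, and $\mathcal C$ can be moved to $\mathcal C-b$ without crossing poles. This gives $I(\lambda)-I(\lambda+b)=e^{2\pi ib\lambda}I(\lambda)$, that is
\begin{align}
I(\lambda+b)=(1-e^{2\pi ib\lambda})\,I(\lambda)\ .
\end{align}
Taking $\lambda=nb^{-1}$ yields $I(b+nb^{-1})=0$, and induction on $m$ does the rest.

For general irrational $b^2$, the locally uniform bound in (a) and dominated convergence show that the integral \eqref{vanish} is continuous at $b$. The values with $\ell=0$ are dense, so \eqref{vanish} holds in all cases.

\subsubsection*{Symmetries}

Complex conjugation reverses all heights. The map $u\to-u-\frac Q2$ replaces $(a;d)$ with $(-d;-a)$, and $\rho(y)$ with $-\rho(-y)$. So \eqref{vanish} has analogues for the lowest height, and for extreme heights of the type $\Im a_k$. In each case the horizontal part of the contour points in the direction where $\varphi$ decays.

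\section{The fusion kernel for $c>25$}

We now compute $J$ for generic parameters, and then specialize to the fusion kernel. We assume that the eight heights are distinct, and that $\rho$ is nonzero at the six intermediate heights.

This excludes only finitely many real hyperplanes of momenta. Up to a common translation, \eqref{ad} parametrizes all solutions of $\sum a_k=\sum d_k$. And for a given ordering of the heights, the value of $\rho$ at an intermediate height is a linear form that involves the highest height but not the lowest, so it cannot vanish identically.

\subsection{Evaluating the integral}

\subsubsection*{Cutting the contour}

Let $\mathcal Z$ be the finite set of zeros of $\rho$ strictly between the two extreme heights. We call the heights and the elements of $\mathcal Z$ \textit{special}. Between any two consecutive special values we draw a horizontal line, and we choose the contour of $J$ so that it crosses each line once.

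From each crossing point, we add an excursion to infinity and back along that line, in the direction where $\varphi$ decays. This writes $J$ as a sum of convergent integrals, one for each special value. The two extreme ones vanish by \eqref{vanish}. We now compute the others.

\subsubsection*{Intermediate heights}

Consider a height where $\rho<0$. Its contour is a clockwise hairpin that opens to the right. We close it with a vertical segment, which we send to infinity.

If the height is $\Im a_j$, the segment's contribution tends to zero by (a) and (b). No pole is enclosed, so the integral vanishes.

If the height is $\Im d_j$, we put the segment at $\Re(u-d_j)=x_0+Nb$. For almost every $x_0$, its contribution tends to zero by (a) and (c). To compute the residues we use
\begin{align}
\frac{\varphi(u+b)}{\varphi(u)}=q\prod_{k=1}^4\frac{1+q^{\frac12}e^{2\pi ib(u-a_k)}}{1-qe^{2\pi ib(u-d_k)}}\ ,
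\end{align}
which follows from \eqref{phiE}, together with its dual under $b\to b^{-1}$. This ratio has period $b^{-1}$, so the residue at $d_j+mb+nb^{-1}$ factorizes. The hairpin contributes
\begin{align}
T_j(a;d)&=\prod_kS_b(\tfrac Q2+d_j-a_k)\prod_{k\neq j}S_b(d_k-d_j)\ \lim_{N\to\infty}\sum_{\substack{m,n\geq0\\ mb+nb^{-1}<x_0+Nb}}t^{(b)}_m\,t_n^{(b^{-1})}\ ,\label{order}\\
t_m^{(b)}&=q^m\prod_{k=1}^4\frac{(-q^{\frac12}e^{2\pi ib(d_j-a_k)};q)_m}{(qe^{2\pi ib(d_j-d_k)};q)_m}\ .\label{tm}
\end{align}
The limit exists for every irrational $b^2$, and takes the same value for almost every $x_0$.

The factor $k=j$ in the denominator of \eqref{tm} is $(q;q)_m$. From \eqref{poch}, \eqref{HL} and \eqref{rho} we get
\begin{align}
\limsup_{m\to\infty}\tfrac1m\log|t_m^{(b)}|=b\,\big(\ell-\pi|\rho(\Im d_j)|\big)\ .
\label{threshold}
\end{align}
Hence $\Phi_b=\sum_mt^{(b)}_m$ and $\Phi_{b^{-1}}$ both converge absolutely if $\ell<\pi|\rho(\Im d_j)|$, and the limit in \eqref{order} is then $\Phi_b\Phi_{b^{-1}}$. Both series diverge if $\ell>\pi|\rho(\Im d_j)|$.

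Heights where $\rho>0$ are obtained by the map $u\to-u-\frac Q2$. Such a height contributes $T_j(-d;-a)$ if it is $\Im a_j$, and zero if it is $\Im d_j$.

\subsubsection*{Zeros of $\rho$}

For this step we assume $\ell=0$. Let $y\in\mathcal Z$, and define
\begin{align}
&(v_1,\dots,v_8)=(a_1,\dots,a_4,d_1-\tfrac Q2,\dots,d_4-\tfrac Q2)\ ,\qquad\epsilon_k=\operatorname{sign}(y-\Im v_k)\ ,\nonumber\\
&s_k=\epsilon_k\quad(k\leq4)\ ,\qquad s_k=-\epsilon_k\quad(k>4)\ ,\\
&r=\tfrac12\textstyle\sum s_k\ ,\qquad\nu=\tfrac12\sum s_kv_k\ ,\qquad\mu=\tfrac12\sum s_k(v_k^2-\kappa)\ .\nonumber
\end{align}
Near $y$ we have $\rho(y')=2(ry'-\Im\nu)$. So $r$ is a nonzero integer, and $\Im\nu=ry$. In the strip between the two neighbouring heights, \eqref{SE} and \eqref{Efac} give $\varphi(u)=e^{-i\pi(ru^2-2\nu u+\mu)}h_b(u)h_{b^{-1}}(u)$, where
\begin{align}
h_b(u)=\prod_{k=1}^8e_q\left(-q^{\frac12}e^{2\pi ib\epsilon_k(u-v_k)}\right)^{s_k}=\sum_{m\in\mathbb Z}h_m^{(b)}e^{2\pi imbu}\ .
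\end{align}
This Laurent series converges absolutely and uniformly on the contour attached to $y$. That contour ends in the two sectors where the Gaussian factor decays. We can therefore integrate term by term, which gives
\begin{align}
W_y=\frac{e^{i\pi(\frac14\operatorname{sign}r-\mu)}}{\sqrt{|r|}}\sum_{m,n\in\mathbb Z}h_m^{(b)}h_n^{(b^{-1})}\,e^{\frac{i\pi}r(\nu+mb+nb^{-1})^2}\ .
\end{align}
The last exponential has modulus proportional to $e^{-2\pi y(mb+nb^{-1})}$, so the sum converges absolutely. The cross term $e^{2\pi imn/r}$ is periodic in $m$ and $n$, so $W_y$ is a finite sum of products of two single series.

\subsubsection*{The formula}

Adding all contributions, we have proved
\begin{align}
\boxed{\ J(a;d)=\sum_{j:\ \rho(\Im d_j)<0}T_j(a;d)+\sum_{j:\ \rho(\Im a_j)>0}T_j(-d;-a)+\sum_{y\in\mathcal Z}W_y\ }\ .
\label{main}
\end{align}
This holds whenever $\ell=0$. If $\mathcal Z$ is empty, it holds for every irrational $b^2$. In that case $\rho$ has constant sign between the extreme heights. If the sign is negative, both extreme heights belong to $d$, and the other two entries of $d$ give the only two terms. The positive case is similar.

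\subsection{Two regions with two terms}\label{sec:cases}

\subsubsection*{Large $P_t$}

Assume $\Im P_t>\sum_{j\neq t}|\Im P_j|$ in \eqref{ad}. The extreme heights are those of $P_2-P_4\pm P_t$. For $n=1,2,3$, the sum of the $n$ largest $\Im d_k$ exceeds the sum of the $n$ largest $\Im a_k$. By \eqref{rho}, this implies $\rho<0$ between the extreme heights.

So $J$ is the sum of the two terms with $d_j=\pm P_s$. We insert them in \eqref{PT} and use $S_b(x)=\Gamma_b(x)/\Gamma_b(Q-x)$, which gives \eqref{racah}. If $\ell=0$, the series converge locally uniformly in this region as long as $\Im P_s\neq0$, by \eqref{poch}. The formula then extends by continuity to the cases where other heights coincide. This completes the proof of Result 1.

\subsubsection*{Comparison with Roussillon's proposal}

Let $\ell=0$, $z=e^{2\pi ibP_t}$ and $w=e^{2\pi ib(P_s-P_2+P_4)}$. The $m$-th term of $\Phi_b$ is bounded by $(\text{const}\,|z|)^m$ for small $z$, so $\Phi_b$ is holomorphic at $z=0$.

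In \eqref{racah}, we trade each $\Gamma_b(x)$ whose argument contains $+P_t$ or $+2P_t$ for $S_b(x)\Gamma_b(Q-x)$. Applying \eqref{SE} and \eqref{Efac} to all the double sine functions, we find
\begin{align}
\F^+_{P_s,P_t}&=K\,e^{2\pi iP_sP_t}\,g_b\,g_{b^{-1}}\ ,\qquad
g_b=\Phi_b\,\frac{e_q(z/w)\prod_ke_q(-q^{\frac12}ze^{-2\pi iba'_k})}{e_q(z^2)\,e_q(qzw)}\ ,\\
K&=e^{i\pi\left(\frac{1+b^2+b^{-2}}4-\sum_{j=1}^4P_j^2\right)}\frac{\Gamma_b(-2P_s)\Gamma_b(Q-2P_s)}{\Gamma_b(-2P_t)\Gamma_b(Q-2P_t)}\prod_{k=1}^4\frac{\Gamma_b(\frac Q2-P_t\pm a'_k)}{\Gamma_b(\frac Q2-P_s\pm a_k)}\ .
\end{align}
Here $g_b=1+O(z)$ is a convergent power series. This is the expansion proposed in \cite{rou24}, where the momenta are $iP_s$ and $-iP_t$, and it has the same prefactor. Our formula for $g_b$ takes the place of the recursion given there, which we do not rederive.

\subsubsection*{Triangle inequalities}

The tetrahedrally symmetric formula of Teschner and Vartanov \cite{tv} also involves an integral $J(a;d)$. In the notation of \cite{rt23}, its parameters are $-\frac12\sum_j\sigma_jP_j$ with $\sigma_V=1$. Those with $\sigma_E=-1$ form $a$, and those with $\sigma_E=1$ form $d$.

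Let $\{i,j,k\}$ run over the four faces $12s$, $34s$, $23t$, $14t$. For one entry of $d$, the differences with the entries of $a$ are $-(P_i+P_j+P_k)$. For the other three entries, they are of the form $P_i+P_j-P_k$.

If the numbers $\Im P_j$ are positive and obey strict triangle inequalities on all faces, then one entry of $d$ lies below all entries of $a$, and three lie above. By \eqref{rho}, $\rho$ is negative just below the highest height and stays negative down to the third entry of $d$. From there it is convex, and it reaches zero at the lowest height. So $\mathcal Z$ is empty, and \eqref{main} again has two terms for every irrational $b^2$.

\section{The fusion and modular kernels for $c<1$}

We now assume \eqref{nd}, and write $p=p_t$. The results of the previous sections are applied with $\beta$ in place of $b$, so that $q=e^{2\pi i\beta^2}$ and $\ell=\ell(\beta)$. We first solve the shift equations by cutting the contour of $J$ in two, and then study the solutions on the real line.

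\subsection{Solving the shift equations}

\subsubsection*{The equations}

The Virasoro--Wick rotation of \cite{rt23} defines a meromorphic solution $\mathfrak R\F$ of the $c<1$ shift equations, which is odd in $p$. It is $\frac{p_t}{p_s}$ times the kernel \eqref{PT} with parameters $\beta,p_j$, after the exchanges $s\leftrightarrow t$ and $1\leftrightarrow3$. In this section we therefore set
\begin{align}
a=(p_2\pm p_3,-p_4\pm p_1)\ ,\quad a'=(p_2\pm p_1,-p_4\pm p_3)\ ,\quad d=(p_2-p_4\pm p_s,\pm p)\ ,
\end{align}
with $a_1=p_2+p_3$, and we let $e=(-a_1,a_2,a_3,a_4)$. Then $\mathfrak R\F=C(p_s)N(p)J/\chi(p)$, where
\begin{align}
&C(p_s)=\frac{\prod_k\Gamma_\beta(\frac{\hQ}2-a'_k\pm p_s)}{2p_s\Gamma_\beta(\pm2p_s)}\ ,\qquad N(p)=\frac{p\,\Gamma_\beta(\hQ\pm2p)}{\prod_k\Gamma_\beta(\frac{\hQ}2-e_k\pm p)}\ ,\nonumber\\
&\chi(p)=S_\beta(\tfrac{\hQ}2-a_1\pm p)\ .
\end{align}
The function $N$ is odd, and is invariant under $\beta\to\beta^{-1}$.

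The pentagon identity implies two second-order shift equations in $p$, of Askey--Wilson type; see \cite{rou21} and \cite[Section 2.1]{rou24}. For $R=\hF/N$, they are
\begin{align}
\sum_\pm A_\beta(\pm p)\big(R(p\pm\beta)-R(p)\big)=V_\beta\,R(p)
\label{AW}
\end{align}
and its dual under $\beta\to\beta^{-1}$. With $\mathsf s(x)=2\sin\pi\beta x$, the coefficients are
\begin{align}
A_\beta(p)=\frac{\prod_k2\cos\pi\beta(p+e_k+\frac\beta2)}{\mathsf s(2p)\,\mathsf s(2p+\beta)}\ ,\qquad V_\beta=2\cos2\pi\beta p_s+2\cos\pi\beta(\beta-2p_3-2p_4)\ .
\end{align}
To compare with these references, the shift relation of $\Gamma_\beta$ gives
\begin{align}
\frac{A_\beta(p)N(p)}{N(p+\beta)}=4\pi^2\,\frac{\Gamma(1+2\beta p)\Gamma(\beta^2+2\beta p)\Gamma(1+\beta^2+2\beta p)\Gamma(2\beta^2+2\beta p)}{\prod_k\Gamma(\frac{1+\beta^2}2+\beta p\pm\beta a_k)}\ ,
\end{align}
which is their coefficient of the shifted kernel. The coefficient of the unshifted kernel must then agree as well, because $\mathfrak R\F$ obeys their equation by \cite{rt23}, and obeys \eqref{AW} by the calculation below and analytic continuation.

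\subsubsection*{Half contours}

Let $p_1,\dots,p_4$ be real, and $\Im p_s,\Im p>0$. The heights of $a$ all vanish, and those of $d$ are $\pm\Im p_s$ and $\pm\Im p$. So $\rho<0$ between the extreme heights.

Choose $0<y_0<\min(\Im p_s,\Im p)$, and $x_0$ to the left of all the $d_k$. Let $\mathcal C^+$ run from $+\infty+iy_0$ to $x_0+iy_0$ and then to $x_0+i\infty$. Let $\mathcal C^-$ run from $x_0-i\infty$ to $x_0-iy_0$ and then to $+\infty-iy_0$. We define
\begin{align}
\boxed{\ \hF^\pm=\mp2i\,C(p_s)N(p)R^\pm(p)\ ,\qquad R^\pm(p)=\frac1{\chi(p)}\int_{\mathcal C^\pm}\frac{du}i\,\varphi(u)\ }\ .
\label{hFpm}
\end{align}
These functions are holomorphic for $\Im p>0$, for every irrational $\beta^2$. The hairpin at height zero encloses no poles and contributes zero, by (a) and (b). Therefore
\begin{align}
\mathfrak R\F=\tfrac i2\big(\hF^+-\hF^-\big)\ .
\end{align}
This is the irrational counterpart of the splitting in \cite{rot,bgpt}. We have chosen the factors $\mp i$ to match these articles.

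\subsubsection*{Proof of the shift equations}

The shift $p\to p\pm\beta$ multiplies $\varphi(u)$ by $\gamma(\pm p,u)$, where $\gamma(p,u)=\mathsf s(p-u)/\mathsf s(-p-u-\beta)$. Let $\Psi(u)=\mathsf s(d_1-u)\mathsf s(d_2-u)\varphi(u)$. Then
\begin{align}
X(u):=\frac{\Psi(u+\beta)-\Psi(u)}{\varphi(u)}=\frac{\prod_k\mathsf s(\frac{\hQ}2+u-a_k)}{\mathsf s(\pm p-u-\beta)}-\mathsf s(d_1-u)\,\mathsf s(d_2-u)\ .
\end{align}
This is a rational function of $e^{2\pi i\beta u}$. It is bounded as $\Im u\to\pm\infty$, because $\sum a_k=d_1+d_2$ makes the leading terms cancel. Its only poles are simple ones at $u=\pm p-\beta$. So it is a linear combination of $\gamma(p,u)$, $\gamma(-p,u)$ and $1$.

The residues determine the first two coefficients. The third follows from $X(u_0)=-V_\beta$, where $u_0=a_1-\frac{\hQ}2$. We obtain
\begin{align}
X(u)=\sum_\pm A_\beta(\pm p)\left(\frac{\gamma(\pm p,u)}{\gamma(\pm p,u_0)}-1\right)-V_\beta\ ,\qquad\gamma(\pm p,u_0)=\frac{\chi(p\pm\beta)}{\chi(p)}\ .
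\end{align}
We multiply by $\varphi(u)/\chi(p)$ and integrate over $\mathcal C^+$ or $\mathcal C^-$. The left-hand side gives zero: $\Psi$ decays exponentially at both ends, and for $x_0$ far enough to the left the contour can be shifted by $\beta$. So $R^\pm$ obey \eqref{AW}, and likewise its dual.

\subsection{There is no smooth kernel}\label{sec:nogo}

\subsubsection*{Behaviour on the lattice $\Lambda$}

The poles of $A_\beta$ force a reflection symmetry on regular solutions. Conditions of this kind appear in Chalykh's work on Macdonald operators \cite{cha}.

Let $\lambda_{m,n}=m\beta+n\beta^{-1}$. Let $R$ obey \eqref{AW} and its dual at all the points $\lambda_{m,n}+\varepsilon$, for $\varepsilon$ in some set that accumulates at $0$. Given any function $\omega(\varepsilon)$, consider
\begin{align}
f_{m,n}=\lim_{\varepsilon\to0}\omega(\varepsilon)R(\lambda_{m,n}+\varepsilon)\ .
\end{align}
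We claim that if these limits exist on one block $\{m_0,m_0+1\}\times\{n_0,n_0+1\}$, then they exist for all $(m,n)\in\mathbb Z^2$, and
\begin{align}
\boxed{\ f_{m,n}=f_{|m|,|n|}\ }\ .
\label{refl}
\end{align}

Since $A_\beta$ has period $\beta^{-1}$, Eq.\ \eqref{AW} at fixed $n$ is a three-term recursion in $m$, with outer coefficients $A_\beta(m\beta+\varepsilon)$ and $A_\beta(-m\beta-\varepsilon)$. For $m\neq0$, these have finite nonzero limits by \eqref{nd}. For $m=0$ they have simple poles with opposite nonzero residues, and we multiply the equation by $\varepsilon$.

In both cases, if two consecutive limits exist, so do their two neighbours. The limits therefore exist on the rows $n_0$ and $n_0+1$, and then everywhere by the dual equation.

The limit of the equation at $m=0$ is $f_{1,n}=f_{-1,n}$. The equations at $m$ and $-m$ are mirror images. So $f_{m,n}-f_{-m,n}$ obeys the recursion for $m\geq1$ and vanishes at $m=0,1$, which implies that it vanishes identically. The same argument applies to $n$, and \eqref{refl} follows.

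\subsubsection*{Proof of Result 2}

If $\hF$ is even, then $R=\hF/N$ is odd. The zeros and poles of $N$ are isolated, so there is an open interval $U$ such that $R$ is continuous on $U+\{0,\beta,\beta^{-1},\hQ\}$.

For $\varepsilon$ in a symmetric subset of $\mathbb R$ of full measure, the shift equations and oddness hold at all points of $\Lambda+\varepsilon$. Since $\Lambda$ is dense, it meets $U$, and the claim applies with $\omega=1$. It gives $f_{-m,-n}=f_{m,n}$, whereas oddness gives $f_{-m,-n}=-f_{m,n}$.

So all these limits vanish. By density and continuity, $R=0$ on the four intervals. The shift equations then imply $R=0$ almost everywhere on $U+\Lambda=\mathbb R$.

\subsection{The kernel as a distribution}

We return to the function $\hF^+$ of \eqref{hFpm}, and assume $\ell<\pi\Im p_s$.

\subsubsection*{Existence of the boundary value}

Let $\Im p>0$ be small. We cut $\mathcal C^+$ at a height between $\Im p$ and $\Im p_s$. The upper piece vanishes by \eqref{vanish}. The lower piece is the hairpin around $d_j=p$. These two steps do not require the heights of $a$ to be distinct. We obtain
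\begin{align}
\chi(p)R^+(p)=S_\beta(-2p)\,S_\beta(p_2-p_4-p\pm p_s)\prod_kS_\beta(\tfrac{\hQ}2+p-a_k)\ \Phi_\beta(p)\,\Phi_{\beta^{-1}}(p)\ ,
\label{Rplus}
\end{align}
where, with $Z=e^{4\pi i\beta p}$,
\begin{align}
\Phi_\beta(p)=\sum_{m\geq0}\frac{\tau_m(p)}{(qZ;q)_m}\ ,\qquad\tau_m(p)=\frac{q^m\prod_k(-q^{\frac12}e^{2\pi i\beta(p-a_k)};q)_m}{(q;q)_m\,(qe^{2\pi i\beta(p-p_2+p_4\pm p_s)};q)_m}\ .
\end{align}
For any $\varepsilon>0$ and all small enough $\Im p\geq0$, \eqref{poch} and \eqref{HL} give
\begin{align}
|\tau_m(p)|\leq\text{const}\times e^{(\beta\ell-2\pi\beta\Im p_s+\varepsilon)m}\ .
\label{tau}
\end{align}
For $m\geq1$, the partial fraction decomposition of the remaining factor is
\begin{align}
\frac1{(qZ;q)_m}=\sum_{l=1}^m\frac{c_{l,m}}{1-q^lZ}\ ,\qquad|c_{l,m}|=\frac1{|(q;q)_{l-1}(q;q)_{m-l}|}\leq\text{const}\times e^{(\beta\ell+\varepsilon)m}\ .
\end{align}
Since $\ell<\pi\Im p_s$, we conclude that $|\Phi_\beta(p)|\leq\text{const}/\Im p$, and likewise for $\Phi_{\beta^{-1}}$.

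The other factors of $\hF^+$ are meromorphic in $p$. So over any bounded interval, $\hF^+$ is bounded by a power of $1/\Im p$. A holomorphic function with this property has a boundary value in the sense of distributions \cite[Section 3.1]{hor}.

The shift equations pass to the boundary value, once they are multiplied by an entire function that removes the poles of their coefficients. They are invariant under $p\to-p$. So \eqref{dist} is an even distribution that solves them.

\subsubsection*{A dense set of singularities}

Let $p=\lambda_{m,n}+i\eta$ with $m,n\geq0$ and $\eta\to0^+$, so that $Z=q^{2m}e^{-4\pi\beta\eta}$. For $|\zeta|=1$ and $x>0$ we have $|1-x\zeta|\geq\sqrt x\,|1-\zeta|$, which gives
\begin{align}
|(qZ;q)_k|\geq e^{-2\pi\beta\eta k}\,\frac{|(q;q)_{k+2m}|}{|(q;q)_{2m}|}\ .
\end{align}
By \eqref{HL}, \eqref{tau} and dominated convergence, $\Phi_\beta(p)$ tends to the convergent series $\Phi_\beta(\lambda_{m,n})$.

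This limit is holomorphic in $p_s$ for $\Im p_s>\ell/\pi$. It tends to $1$ as $\Im p_s\to\infty$, because one Pochhammer symbol in the denominator of $\tau_k$ has modulus at least $(e^{2\pi\beta\Im p_s}-1)^k$. So it vanishes for at most countably many $p_s$. We exclude these values for all $m,n\geq0$, and do the same for $\Phi_{\beta^{-1}}$.

In \eqref{Rplus}, the factor $S_\beta(-2p)$ has a simple pole at $\lambda_{m,n}$. The other double sine functions, including those in $\chi$, are finite and nonzero there, by \eqref{nd} and $\Im p_s>0$. Therefore
\begin{align}
\lim_{\eta\to0^+}\eta\,R^+(\lambda_{m,n}+i\eta)\ \text{ exists and is nonzero}
\label{res}
\end{align}
for $m,n\geq0$. Now \eqref{refl}, with $\varepsilon=i\eta$ and $\omega=\eta$, extends this to all $(m,n)\in\mathbb Z^2$. So $|\hF^+|$ grows like $1/\eta$ above every point of $\Lambda$ where $N$ is finite and nonzero. These points are dense, so $\mathbb R$ is a natural boundary of $\hF^+$.

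Finally, suppose that $\hF$ is an integrable function on a bounded open interval $U$, and let
\begin{align}
\Theta(p)=\frac1{2\pi i}\int_U\frac{2\hF(x)\,dx}{x-p}\ .
\end{align}
The jump of $\Theta$ across $U$ is $2\hF$. By \eqref{dist}, the function $\hF^+(p)-\Theta(p)$ in the upper half-plane and the function $-\hF^+(-p)-\Theta(p)$ in the lower half-plane have the same boundary value on $U$. They therefore combine into one function that is holomorphic across $U$ \cite[Section 3.1]{hor}.

By dominated convergence, $\eta\,\Theta(x+i\eta)\to0$ for every $x\in U$. Hence $\eta\,\hF^+(x+i\eta)\to0$ for every $x\in U$, which contradicts \eqref{res}. This completes the proof of Result 3.

\subsection{Case of the modular kernel}

Torus one-point blocks are special cases of sphere four-point blocks. As a result, the modular kernel with external momentum $p_0$ is a fusion kernel with parameters
\begin{align}
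\beta'=\sqrt2\beta\ ,\qquad p'_{s,t}=\sqrt2\,p_{s,t}\ ,\qquad p'_2=\frac{p_0}{\sqrt2}\ ,\qquad p'_1=p'_3=p'_4=\frac{\beta'}4\ ,
\end{align}
up to a factor that is an even Gaussian in $p_s$ and $p_t$ \cite{hjs}. Following \cite{rou24}, we use this relation for $c<1$.

For irrational $\beta^2$, the combinations $p'_1\pm p'_4\in\{\frac{\beta'}2,0\}$ always satisfy \eqref{nd}. The condition on $p'_2\pm p'_3$ becomes
\begin{align}
p_0\notin\tfrac{\hQ}2+\Lambda\ .
\end{align}
Under this condition, Results 2 and 3 hold for the modular kernel, with the primed parameters in their statements.

\end{document}
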